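# A Complete Cut-Free Calculus for First-Order Quantitative Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A loss compiled from a logical specification averages over data and maximises over perturbations. A logic of such losses therefore needs *soft* quantifiers, interpreted as power means, together with ordinary *hard* ones. The Quantitative Linear Logic of Capucci et al. has neither, and it is incomplete for its real semantics.

We give a first-order calculus built on Jensen's and Minkowski's inequalities, with no cut rule. For bounded predicates, we prove that the provability of any sentence in any theory is the infimum of its real values over the models of the theory. For soft sentences without axioms, the infimum can be taken over ordinary probability spaces, and approximating it is coNEXP-complete. Without bounds on the predicates, no effective calculus is complete. As consequences, cut is admissible, soft quantifiers are graded adjoints to weakening, and the loss of a quantified neural network specification equals its provability.

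## 1 Introduction

Property-driven training turns a specification of a neural network into a real-valued loss and then minimises it. Capucci, Atkey, Grellois, Daggitt and Komendantskaya [10] gave this practice a proof theory. In their calculi $p$QLL, each proof has a real *validity*, and the *provability* of a sequent is the supremum of the validities of its proofs. They prove cut-elimination and completeness for a class of enriched algebras. They also identify loss with provability once every atom has been given a value.

These results are propositional, whereas a training objective is an expectation of a supremum. The main direction left open in [10] is a first-order logic in which quantifiers are $p$-means over a probability space [8], can be mixed with hard quantifiers, and have a universal property. This paper constructs such a logic and proves it complete for the reals.

### 1.1 The problems

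The first problem is that **a soft quantifier has no instances**. The usual existential rule uses one witness, but one value of a function says nothing about its integral.

The second is **completeness for the intended semantics**, which already fails for $p$QLL. In $1$QLL the formula $a\lor a^\perp$ has provability $0$, although its value $t+1/t$ is always at least $2$. With quantifiers, the valid sentences include inequalities between mixed norms and between graph homomorphism densities.

The third is **cut**. Proofs of integral inequalities commonly introduce an auxiliary function together with its reciprocal. An analytic calculus must work only with the material in the statement.

### 1.2 Our contribution: a calculus of means

We treat additive connectives and quantifiers as the same operation: a power mean, taken over a fair coin or over the domain. Our calculus $\int$QLL rewrites formulae at any depth. It lowers exponents by Jensen's inequality and exchanges means by Minkowski's inequality. Its other rules are elementary, and no logical rule introduces a new literal or reverses the sign of an old one.

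> **Main theorem.** For every theory $\mathbb T$ and sentence $F$ over bounded predicates, cut-free provability satisfies
> $$|F|_{\mathbb T}=\inf\{F^{\mathcal M}:\mathcal M\text{ is a model of }\mathbb T\}.$$
> If $\mathbb T$ is empty and all quantifiers of $F$ are soft, the infimum may be taken over probability spaces, or over finite ones.

As in Keisler's probability logic [19], general models take Fubini's theorem as an axiom (Definition 3.2). The paper is organised as follows.

1. Sections 2 and 3 introduce means and the calculus. Section 4 shows that an auxiliary, non-analytic rule can be eliminated.
2. Section 5 proves the main theorem (Theorems 5.2 and 5.11). We represent formulae as functions on a compact space, read an exchangeable measure off the quantifiers, and sample a countermodel from it. We deduce cut-admissibility and the universal property, and show that boundedness is necessary.
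3. Section 6 proves adequacy for specifications quantified over a continuous input space.

### 1.3 Related Work

**Soft quantifiers.** The $p$-mean semantics is due to Capucci [8], who has also sketched a graded hyperdoctrine for it [9]. Contexts annotated by softness are proposed in [10]. We know of no earlier complete calculus for these quantifiers.

**Logics of integration.** Hoover and Keisler [17, 19] give Hilbert systems with infinitary rules for probability and integral quantifiers. Finitary model theory is developed in [4, 13], and Bagheri [3] gives a complete proof system for an affine fragment. Types appear as lattice homomorphisms in [20]. We borrow that viewpoint, the Fubini axiom, and the use of sampling. To our knowledge, none of these works provides an analytic calculus.

**Analytic calculi for real values.** Such calculi exist for Abelian logic [23], for modal Riesz spaces [22], and for first-order Łukasiewicz logic with hard quantifiers [2, 25]. None has an integral that binds variables. Our notion of completeness is Pavelka's [24]. From deep inference we take the uniform shape of rules [1], the reduction of contraction-like rules to atoms [7], and the idea of erasing coweakenings [15]. Removing a catalyst by dilution, as in Lemma 5.3, is familiar from preordered semirings [12].

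**Density inequalities.** Lovász and Szegedy [21] show that valid linear inequalities between homomorphism densities follow from Cauchy–Schwarz up to any error. Exact validity is undecidable [16]. Our theorem is an analogue of [21] that allows nested roots, reciprocals and suprema, and uses no auxiliary squares.

## 2 Means on the additive reals

We work on a logarithmic scale: $u\in\mathbb R$ stands for the multiplicative truth value $2^u$ of [10]. Larger values are truer, and logarithms have base $2$.

A **mean** on a nonempty set $D$ is a positive linear functional $\mathbb E$ on the bounded functions $D\to\mathbb R$ with $\mathbb E1=1$. Define the increasing functions
$$\phi_\beta(u)=2^{\beta u}/\beta\quad(\beta\ne0),\qquad \phi_0(u)=u.$$
The **$\beta$-mean** of $f$ is given by $\phi_\beta(\mathsf M^\beta f)=\mathbb E\,\phi_\beta(f)$. We also put $\mathsf M^{\infty}f=\sup f$ and $\mathsf M^{-\infty}f=\inf f$. Thus $\mathsf M^p$ and $\mathsf M^{-p}$ are the soft existential and universal quantifiers, and $\mathsf M^0$ is expectation.

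For a fair coin we write $u\circ_\beta v$. We abbreviate $\circ_{-\infty}$ to $\wedge$ and $\circ_\infty$ to $\vee$.

Each $\mathsf M^\beta$ is monotone and commutes with adding constants. For $\lambda\neq0$ we have $\lambda\mathsf M^\beta f=\mathsf M^{\beta/\lambda}(\lambda f)$.

**Lemma 2.1.** *Let $\gamma\le\beta$ and $\sigma,\tau\ge0$, and read $-1/0$ as $-\infty$.*

1. *(Jensen) $\mathsf M^\gamma f\le \mathsf M^\beta f$.*
2. *(Hölder) $\mathsf M^{-1/\sigma}f+\mathsf M^{-1/\tau}g\le \mathsf M^{-1/(\sigma+\tau)}(f+g)$.*
3. *(Minkowski) $\mathsf M^\beta_x\mathsf M^\gamma_yf\le \mathsf M^\gamma_y\mathsf M^\beta_xf$, provided $\mathbb E_x$ and $\mathbb E_y$ commute on $2^{af+b\mathsf M^c_yf}$ for rational $a,b,c$, and the finite exponents are rational.*

*Proof.* The usual proofs of (1) and (2) use only positivity and linearity. In (3), infinite exponents follow from monotonicity. Zero exponents follow by a limit, since $\mathsf M^\beta\to\mathsf M^0$ uniformly on uniformly bounded functions.

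Otherwise put $g=\mathsf M_y^\gamma f$, $r=\mathsf M_x^\beta g$, $\rho=2^{\beta(g-r)}$ and $u=f-g$. Then $\mathbb E_x\rho=1$ and $\mathbb E_y2^{\gamma u}=1$. Jensen's inequality for the mean $\mathbb E_x(\rho\,\cdot)$ gives
$$\mathsf M^\beta_xf=r+\tfrac1\beta\log\mathbb E_x\rho2^{\beta u}\ \ge\ r+\tfrac1\gamma\log\mathbb E_x\rho2^{\gamma u}.$$
Apply $\mathsf M^\gamma_y$ and exchange the two means. The right side becomes $r$. ∎

## 3 The first-order calculus

### 3.1 Definitions

Fix a countable signature of function and predicate symbols, without equality. Each predicate $R$ has a rational **bound** $b_R>0$.

**Definition 3.1.** **Formulae** are given by
$$A::=q\ \mid\ \lambda R(\vec t)\ \mid\ A+A\ \mid\ A\circ_\beta A\ \mid\ \mathsf M^\beta_xA,$$
where $q,\lambda\in\mathbb Q$, $\lambda\ne0$ and $\beta\in\mathbb Q\cup\{\pm\infty\}$. Quantifiers bind more tightly than connectives. A **literal** is a formula $\ell=\lambda R(\vec t)$, and $\|\ell\|=|\lambda|b_R$. A formula is **soft** if all its quantifiers have finite exponents.

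Multiplication by a nonzero rational $\lambda$ is a syntactic operation. It multiplies numerals and coefficients by $\lambda$ and divides exponents by $\lambda$. **Negation** is multiplication by $-1$. We treat $A\circ_0B$ as an abbreviation of $\frac12A+\frac12B$.

The connectives $\otimes$ and ⅋ of $p$QLL both become $+$. Its additives become $(A\circ_pB)+1/p$ and $(A\circ_{-p}B)-1/p$. We omit the infinite constants $\bot$ and $\top$.

**Definition 3.2.** A **structure** consists of a nonempty set with a mean, an operation for each function symbol, and a function into $[-b_R,b_R]$ for each predicate $R$. Formulae are evaluated as in Section 2.

- It is **Fubini** if $\mathsf M^1_x\mathsf M^1_yA=\mathsf M^1_y\mathsf M^1_xA$ for every formula $A$ and every assignment.
- It is **selective** if it has a Fubini expansion with the following property. For each formula $A(x,\vec y)$ of the original signature and each rational $\delta>0$, some operation $g$ satisfies $A(g(\vec y),\vec y)\le\inf_xA(x,\vec y)+\delta$ for all $\vec y$.

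A **theory** is a set of sentences. A **model** of it is a selective structure in which each of them has value at least $0$.

These conditions are abstract forms of Fubini's theorem and measurable selection. Finite structures satisfy them. So do compact metric probability spaces with continuous predicates, as shown in Section 6.

Hard universal quantifiers are handled by Skolemisation. To form $A^{\rm sk}$, replace each subformula $\mathsf M^{-\infty}_xB$ by $B^{\rm sk}[f(\vec y)/x]$, where $\vec y$ lists its free variables and $f$ is new. Always $A\le A^{\rm sk}$. In a selective structure, for any $\delta>0$, the new symbols can be interpreted so that Fubini is preserved and $A^{\rm sk}\le A+\delta$.

The **constraints** of a theory $\mathbb T$ are the sentences $(-B)^{\rm sk}-1/n$ for $B\in\mathbb T$ and $n\ge1$. Each pair $(B,n)$ uses its own Skolem symbols.

### 3.2 The $\int$QLL Calculus

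We write $A\to B$ for a rule with conclusion $A$ and premise $B$. Rules apply to arbitrary subformulae.

**Figure 1. The rules of $\int$QLL.** Throughout, $\gamma\le\beta$.

*(a) Equations, usable in both directions.*

- **E1.** $+$ is associative and commutative with unit $0$, and $\circ_\beta$ is commutative. Bound variables may be renamed. The operations $+,\wedge,\vee$ on numerals are evaluated.
- **E2.** $\lambda R(\vec t)+\lambda'R(\vec t)=(\lambda+\lambda')R(\vec t)$, if $\lambda\lambda'>0$.
- **E3.** $\mathsf M^\beta_xA=A$ and $\mathsf M^\beta_x(B+A)=\mathsf M^\beta_xB+A$, if $x$ is not free in $A$.

*(b) Structural rules.*

| Name | Rules |
|---|---|
| CON | $A\to A\circ_\beta A$ |
| JEN | $A\circ_\beta B\to A\circ_\gamma B$, and $\mathsf M^\beta_xA\to \mathsf M^\gamma_xA$ |
| MIN | $(A\circ_\beta B)\circ_\gamma(C\circ_\beta D)\to(A\circ_\gamma C)\circ_\beta(B\circ_\gamma D)$ |
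| | $\mathsf M^\beta_xA\circ_\gamma \mathsf M^\beta_xB\to \mathsf M^\beta_x(A\circ_\gamma B)$ |
| | $\mathsf M^\gamma_x(A\circ_\beta B)\to \mathsf M^\gamma_xA\circ_\beta \mathsf M^\gamma_xB$ |
| | $\mathsf M^\gamma_y\mathsf M^\beta_xA\to \mathsf M^\beta_x\mathsf M^\gamma_yA$ |
| IN | $(A+C)\circ_\beta(B+D)\to(A\circ_\beta B)+(C\wedge D)$ |
| OUT | $(A\circ_\beta B)+(C\vee D)\to(A+C)\circ_\beta(B+D)$ |
| INST | $A\vee B\to A$, and $\mathsf M^\infty_xA\to A[t/x]$ |

*(c) Atomic rules and axioms.*

| Name | Rules |
|---|---|
| AX | $\ell+(-\ell)\to0$ |
| MRG | $\ell\wedge\ell\to\ell$ |
| LOW | $\ell\to-\Vert\ell\Vert$ |
| UP | $\ell\wedge\Vert\ell\Vert\to\ell$ |
| ARITH | $K\to K'$, if both are literal-free and $K$ has strictly larger value |
| THY | $0\to\lambda C$, for a constraint $C$ and rational $\lambda>0$ |

Write $A\rightsquigarrow B$ if finitely many steps lead from $A$ to $B$. A **proof** of a sentence $F$ with **validity** $q$ is a derivation $F^{\rm sk}\rightsquigarrow q$. The **provability** $|F|_{\mathbb T}$ is the supremum of these validities. On the scale of [10] it is $2^{|F|_{\mathbb T}}$. Proofs are recursively enumerable when $\mathbb T$ and the bounds are effectively given.

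The structural rules are **analytic** in the sense of [11]: each formula metavariable of the premise occurs exactly once in the conclusion. Every literal in a proof is a positive multiple of a substitution instance of a literal of $F^{\rm sk}$ or of a constraint. In particular, the following rule is absent:
$$\text{CUT}:\quad 0\to A+(-A).$$

**Example 3.3.** The formula $a\lor a^\perp$ of Section 1.1 has the proof
$$(a\circ_1-a)+1\ \to\ \tfrac12a-\tfrac12a+1\ \rightsquigarrow\ 1.$$
Its multiplicative validity is $2$, which is optimal. The inequality between arithmetic and harmonic means is proved by JEN, MIN and AX:
$$\mathsf M^1_xR(x)-\mathsf M^{-1}_xR(x)\ \rightsquigarrow\ \mathsf M^0_xR(x)+\mathsf M^0_x(-R(x))\ \rightsquigarrow\ \mathsf M^0_x(R(x)-R(x))\ \rightsquigarrow\ 0.$$

## 4 Proof-theoretic properties

### 4.1 Derived rules

Multiplying a rule instance by a positive rational gives another instance. Hence derivations can be scaled.

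**Lemma 4.1.** *Each of the following pairs is interderivable:*

1. *$A$ and $A\circ_\beta A$; in particular, $A$ and $\frac12A+\frac12A$;*
2. *$(A+C)\circ_\beta(B+C)$ and $(A\circ_\beta B)+C$;*
3. *$A+B$ and $(A\wedge B)+(A\vee B)$.*

*Proof.* We first show $A\wedge A\rightsquigarrow A$ by induction on $A$. Numerals use E1 and literals use MRG. For a sum, IN pushes $\wedge$ onto the summands. For a binary mean or a quantifier, MIN with $\gamma=-\infty$ does the same.

Now (1) follows from CON and JEN, and (2) follows from IN, OUT and (1). For (3), use
$$A+B\rightsquigarrow(A+B)\vee(B+A)\to(A\vee B)+(B\wedge A),$$
$$(A\wedge B)+(B\vee A)\to(A+B)\wedge(B+A)\rightsquigarrow A+B.\qquad∎$$

### 4.2 Elimination of probes

The completeness argument temporarily uses one sound rule that is not analytic:
$$\text{PROBE}:\quad\|\ell\|\to\ell.$$

**Proposition 4.2.** *If $A$ rewrites to a numeral $q$ using PROBE, then it does so without PROBE.*

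*Proof.* For rational $\theta\in[0,1]$ put $\ell_\theta=\theta\ell+(1-\theta)\|\ell\|$, omitting zero summands. A **relaxation** of a formula replaces each literal occurrence $\ell$ by some $\ell_\theta$, where $\theta$ may depend on the occurrence.

We claim that if $A\to B$ is a step, possibly a probe, and $A'$ is a relaxation of $A$, then $A'\rightsquigarrow B'$ without probes for some relaxation $B'$ of $B$. This suffices, because $A$ is a relaxation of itself and $q$ has no other relaxation.

Relaxation commutes with substitution and positive scaling, and it adds no free variables. In E1, E3 and the structural rules, no formula metavariable is repeated in the conclusion. These steps therefore apply unchanged to $A'$, as do ARITH and THY. The remaining cases are as follows.

- **PROBE.** Take no step, since $\|\ell\|=\ell_0$.
- **E2.** When splitting, give both parts the same $\theta$. When merging, use the weighted average of the two values of $\theta$.
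- **LOW.** We have $\ell_\theta\rightsquigarrow(1-2\theta)\|\ell\|\rightsquigarrow-\|\ell\|$.
- **AX.** Consider $\ell_\theta+(-\ell)_{\theta'}$, where by symmetry $\theta\ge\theta'$. Cancel $\theta'\ell$ using AX and apply LOW to $(\theta-\theta')\ell$. This leaves $(2-2\theta)\|\ell\|$, which rewrites to $0$.
- **MRG and UP.** The redex becomes $\ell_\theta\wedge\ell_{\theta'}$, say with $\theta\ge\theta'$. If $\theta=\theta'$, use Lemma 4.1(1). Otherwise put $m=(\theta-\theta')\ell$ and $C=\theta'\ell+(1-\theta)\|\ell\|$. The redex equals $(m+C)\wedge(\|m\|+C)$. By Lemma 4.1(2) and UP, it rewrites to $m+C=\ell_\theta$. ∎

## 5 Model theory

### 5.1 Soundness and completeness

**Proposition 5.1 (Soundness).** *$|F|_{\mathbb T}\le F^{\mathcal M}$ for every model $\mathcal M$ of $\mathbb T$.*

*Proof.* Given $\delta>0$, interpret the Skolem symbols so that Fubini holds, all constraints are at most $0$, and $F^{\rm sk}\le F+\delta$. No rule increases the value of its redex at any assignment. For JEN and MIN this is Lemma 2.1, and the other cases are immediate. Contexts are monotone, so every validity is at most $F^{\mathcal M}+\delta$. ∎

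**Theorem 5.2 (Completeness).** *For every theory $\mathbb T$ and sentence $F$,*
$$|F|_{\mathbb T}=\inf\{F^{\mathcal M}:\mathcal M\text{ is a model of }\mathbb T\}.$$
*If $\mathbb T$ has a model, the infimum is attained.*

Sections 5.2–5.4 prove this theorem. We work in the countable signature that includes the Skolem symbols of $F$ and of the constraints. Formulae may have free variables.

### 5.2 The spectrum

Write $A\succeq B$ if, for every rational $\varepsilon>0$, the formula $A+\varepsilon$ rewrites to $B$ with probes allowed. Write $\approx$ for the associated equivalence.

The relation $\succeq$ is a preorder preserved by positive scaling and by all contexts. Indeed, the slack $\varepsilon$ passes through means by E3 and Lemma 4.1(2). Proposition 4.2 gives
$$|F|_{\mathbb T}=\sup\{q:F^{\rm sk}\succeq q\}.\tag{1}$$
By induction from LOW and PROBE, every $A$ satisfies $c\succeq A\succeq-c$ for some numeral $c$.

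**Lemma 5.3.** *If $A+K\succeq B+K$, then $A\succeq B$.*

*Proof.* Halve the hypothesis and use it twice:
$$A+\tfrac12K\approx\tfrac12A+\tfrac12A+\tfrac12K\succeq\tfrac12A+\tfrac12B+\tfrac12K\succeq B+\tfrac12K.$$
Iterating gives $A+2^{-n}K\succeq B+2^{-n}K$. If $c\succeq K\succeq-c$, then $A+2^{1-n}c\succeq B$ for every $n$. ∎

By INST and CON, $\vee$ is the join for $\succeq$. Addition distributes over it by Lemma 4.1(2). The formulae modulo $\approx$ therefore embed, preserving joins and reflecting order, in their group of differences $G$. This is an Abelian lattice-ordered group with strong unit $1$. A formal difference in $G$ is not the same as syntactic negation.

Let $X$ be the space of lattice-group homomorphisms $h:G\to\mathbb R$ with $h(1)=1$, with the topology of pointwise convergence. It is compact, and it is metrisable because $G$ is countable. Write $\widehat A(h)=h(A)$.

We use Yosida's theorem [26, 5] in the following form: if $g\in G$ satisfies $h(g)\ge0$ for every $h\in X$, then $ng+1\ge0$ for every $n\ge1$.

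**Lemma 5.4.**

1. *$A\succeq B$ if and only if $\widehat A\ge\widehat B$ on $X$.*
2. *The linear span of the functions $\widehat A$ is dense in $C(X)$.*
3. *$h(A\circ_\beta B)=h(A)\circ_\beta h(B)$.*
4. *For an atom $a=R(\vec t)$, we have $|h(a)|\le b_R$ and $h(\lambda a)\ge\lambda h(a)$.*

*Proof.* For (1), apply Yosida's theorem with $n=2^k$. The $2^k$-fold sum of $A$ is equivalent to $2^kA$, so scaling gives $A+2^{-k}\succeq B$. The converse is immediate.

The image of $G$ is a sublattice and subgroup of $C(X)$ that separates points and contains the rationals. It is closed under halving, since $h(\frac12A)=\frac12h(A)$. The lattice form of the Stone–Weierstrass theorem gives (2).

For (3), the case $\vee$ holds by definition, and the case $\wedge$ follows from Lemma 4.1(3). For general $\beta$ and rationals $r,s$, the rules IN and OUT give
$$(r\circ_\beta s)+\big((A-r)\wedge(B-s)\big)\ \preceq\ A\circ_\beta B\ \preceq\ (r\circ_\beta s)+\big((A-r)\vee(B-s)\big).$$
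By ARITH, $h$ gives $r\circ_\beta s$ its real value. Apply $h$ and let $r\to h(A)$ and $s\to h(B)$.

In (4), the bound follows from LOW and PROBE. For $\lambda>0$, E2 gives $h(\lambda a)=\lambda h(a)$. For $\lambda<0$, AX gives $h(\lambda a)+h(|\lambda|a)\ge0$. ∎

If $X$ is empty, (1) gives $|F|_{\mathbb T}=\infty$, and Theorem 5.2 follows from soundness. Assume from now on that $X\ne\emptyset$. Then
$$|F|_{\mathbb T}=\min_{h\in X}h(F^{\rm sk}).\tag{2}$$

### 5.3 Quantifiers as integrals

**Lemma 5.5.** *Let $\beta\ne0$ be rational. Let $T$ be a $\succeq$-monotone real function on formulae such that*
$$T(0)=0,\qquad T(A+q)=T(A)+q,\qquad T(A\circ_\beta B)=T(A)\circ_\beta T(B).$$
*There is a unique Borel probability measure $\mu$ on $X$ with $2^{\beta T(A)}=\int2^{\beta\widehat A}\,d\mu$ for all $A$.*

*Proof.* Let $\mathcal C$ be the set of functions $2^{\beta\widehat A}$. It is closed under products. It is also closed under sums, using the formula $(A\circ_\beta B)+1/\beta$.

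By Lemma 5.4(1), the map $I(2^{\beta\widehat A})=2^{\beta T(A)}$ is well defined and monotone. It is additive by the hypotheses. Hence it extends to a positive additive map on the ring $\mathcal C-\mathcal C$.

This map fixes the constants $2^{\beta q}$, so it is continuous for the supremum norm. The ring is dense in $C(X)$ by Stone–Weierstrass. Apply the Riesz representation theorem. ∎

Without cut, we cannot assume $h(-A)=-h(A)$. Positive and negative exponents may then be represented by different measures. The next lemma shows that the negative exponents give a single measure that serves for all of them.

**Lemma 5.6.** *For each $h\in X$ and variable $x$, there is a Borel probability measure $\mu_{h,x}$ on $X$ such that, for every formula $A$ and rational $\beta$,*
$$\int\phi_\beta(\widehat A)\,d\mu_{h,x}\ \le\ \phi_\beta\big(h(\mathsf M^\beta_xA)\big),$$
*with equality when $\beta<0$.*

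*Proof.* For $\beta\neq0$, the function $T(A)=h(\mathsf M^\beta_xA)$ satisfies the hypotheses of Lemma 5.5, by E3 and by MIN with equal exponents. Let $\mu_\beta$ be its measure. Expanding the exponential to first order and scaling gives
$$\int\widehat A\,d\mu_\beta=\lim_k2^k\,h\big(\mathsf M^\beta_x(2^{-k}A)\big)=\lim_kh\big(\mathsf M^{\beta/2^k}_xA\big).\tag{3}$$

By JEN, $h(\mathsf M^\gamma_xA)$ is nondecreasing in $\gamma$. For $\beta<0$, the limit in (3) is therefore $\sup_{\gamma<0}h(\mathsf M^\gamma_xA)$, which does not depend on $\beta$. By Lemma 5.4(2), the measures $\mu_\beta$ with $\beta<0$ coincide. Call this measure $\mu_{h,x}$.

The case $\beta=0$ follows from JEN. For $\beta>0$, (3) and JEN give
$$\int\widehat B\,d\mu_{h,x}\le\int\widehat B\,d\mu_\beta\qquad\text{for all }B.$$
The function $\phi_\beta$ is convex and increasing. On the range of $\widehat A$, it is thus a uniform limit of finite maxima of affine functions with positive dyadic slopes and rational intercepts. Each such function of $\widehat A$ is some $\widehat B$. Hence
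$$\int\phi_\beta(\widehat A)\,d\mu_{h,x}\le\int\phi_\beta(\widehat A)\,d\mu_\beta=\phi_\beta\big(h(\mathsf M^\beta_xA)\big).\qquad∎$$

Choose $h_0$ attaining the minimum in (2), and define
$$T(A)=h_0(\mathsf M^{-1}_{x_1}\cdots \mathsf M^{-1}_{x_k}A),$$
where $x_1,\dots,x_k$ include the free variables of $A$. By MIN and E3, the choice and order of these variables do not matter. Lemma 5.5 with $\beta=-1$ gives a probability measure $\mathbb P$ on $X$, which we complete. We write $\mathbf E$ for its expectation.

A permutation $\pi$ of the variables acts on $X$ by $(\pi h)(A)=h(A\pi)$. Since $T(A\pi)=T(A)$, uniqueness shows that **$\mathbb P$ is invariant under every such permutation**.

Moreover, $\mathbf E\,2^{-\widehat{F^{\rm sk}}}=2^{-h_0(F^{\rm sk})}$. By minimality of $h_0$,
$$h(F^{\rm sk})=|F|_{\mathbb T}\quad\text{almost surely.}\tag{4}$$

Let $\mathcal F_x$ be the σ-algebra generated by the functions $\widehat C$ with $x$ not free in $C$.

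**Lemma 5.7.** *For rational $\beta$, almost surely $\mathbf E[\phi_\beta(\widehat A)\mid\mathcal F_x]\le\phi_\beta(\widehat{\mathsf M^\beta_xA})$.*

*Proof.* If $x$ is not free in $C$, then
$$T(C+A)=T\big(\mathsf M^{-1}_x(C+A)\big)=T(C+\mathsf M^{-1}_xA).$$
Thus $2^{-\widehat A}$ and $2^{-\widehat{\mathsf M^{-1}_xA}}$ have the same integral against every $2^{-\widehat C}$. These test functions include $1$, are closed under products, and generate $\mathcal F_x$. The monotone class theorem gives
$$\mathbf E[f\mid\mathcal F_x](h)=\int f\,d\mu_{h,x}$$
almost surely for $f=2^{-\widehat A}$. By linearity and density, this holds for every $f\in C(X)$. Apply Lemma 5.6. ∎

### 5.4 A random countermodel

We give the variables of the calculus convenient names. Let $J$ be the least set containing $z_1,z_2,\dots$ and a further variable $w_{j,\vec t,n}$ for all $j,n\in\mathbb N$ and each tuple $\vec t$ of terms over $J$. The $z_i$ will be sample points. The other variables will supply selections.

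A finite permutation $\pi$ of the $z_i$ extends to $J$ by $w_{j,\vec t,n}\pi=w_{j,\vec t\pi,n}$. Let $\Pi_k$ be the group of these extensions that fix $z_1,\dots,z_k$. Every term is fixed by some $\Pi_k$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For $h\in X$, let $\mathcal M_h$ be the structure on the set of terms, with syntactic operations and
$$R^{\mathcal M_h}(\vec t)=h(R(\vec t)),\qquad \mathbb Ef=\lim_{N\to\mathcal U}\frac1N\sum_{i\le N}f(z_i).$$
If a permutation $\pi$ of $J$ moves only finitely many $z_i$, then
$$t\mapsto t\pi\quad\text{is an isomorphism}\quad\mathcal M_{\pi h}\to\mathcal M_h.\tag{5}$$

**Lemma 5.8.** *Almost surely, every formula $A$ without $\mathsf M^{-\infty}$ satisfies $A^{\mathcal M_h}\le h(A)$, where each variable is assigned to itself.*

*Proof.* Fix $A$, $x$ and a rational $\beta$. For $i$ so large that $z_i$ does not occur in $A$, put
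$$Y_i=\phi_\beta(\widehat{A[z_i/x]}),\qquad Z=\phi_\beta(\widehat{\mathsf M^\beta_xA}).$$
The σ-algebra $\mathcal G_i$ generated by $Z$ and the earlier $Y_j$ is contained in $\mathcal F_{z_i}$. Lemma 5.7 and renaming of bound variables give $\mathbf E[Y_i\mid\mathcal G_i]\le Z$.

The variables $Y_i-\mathbf E[Y_i\mid\mathcal G_i]$ are bounded martingale differences, so their averages tend to $0$ almost surely. Therefore
$$\limsup_N\frac1N\sum_{i\le N}\phi_\beta\big(h(A[z_i/x])\big)\le\phi_\beta\big(h(\mathsf M^\beta_xA)\big).\tag{6}$$

Fix $h$ satisfying all the countably many instances of (6). Induct on the number of connectives and quantifiers. Literals and connectives follow from Lemma 5.4. Soft quantifiers follow from (6), because $\phi_\beta$ is increasing. Finally, INST gives $h(\mathsf M^\infty_xA)\ge h(A[t/x])$ for every term $t$. ∎

The next lemma uses the standard reverse martingale argument for exchangeable families; see [18].

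**Lemma 5.9.** *Let $\mathcal N_h$ expand $\mathcal M_h$ by countably many operations, measurably in $h$, so that (5) still holds for $\pi\in\Pi_0$. Then the values of formulae in $\mathcal N_h$ are measurable in $h$, and almost every $\mathcal N_h$ is Fubini.*

*Proof.* Let $\mathcal I_k$ be the σ-algebra of $\Pi_k$-invariant events. We prove measurability by induction on formulae. Hard quantifiers are countable suprema and infima, so only soft quantifiers need attention.

Suppose $\Pi_k$ fixes $\vec t$. By (5), averaging $\phi_\beta(B(z_{k+1},\vec t))$ over the permutations of $z_{k+1},\dots,z_N$ gives
$$\frac1{N-k}\sum_{k<i\le N}\phi_\beta(B(z_i,\vec t)).$$
Since $\mathbb P$ is invariant, this is a conditional expectation on the events invariant under that finite group. By reverse martingale convergence, almost surely
$$\phi_\beta\big((\mathsf M^\beta_xB)(\vec t)\big)=\mathbf E\big[\phi_\beta(B(z_{k+1},\vec t))\mid\mathcal I_k\big].$$
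This proves measurability. Applying the identity twice and using $\mathcal I_k\subseteq\mathcal I_{k+1}$ gives
$$2^{(\mathsf M^1_x\mathsf M^1_yB)(\vec t)}=\mathbf E\big[2^{B(z_{k+1},z_{k+2},\vec t)}\mid\mathcal I_k\big].$$
The right side is unchanged by transposing $z_{k+1}$ and $z_{k+2}$. There are only countably many pairs $(B,\vec t)$, so Fubini holds almost surely. ∎

**Lemma 5.10.** *Almost every $\mathcal M_h$ is selective.*

*Proof.* Values of formulae in $\mathcal M_h$ are measurable, by Lemma 5.9 applied to the trivial expansion. Enumerate the pairs $(A_j(x,\vec y),\delta_j)$ of a formula and a positive rational.

Fix $j$ and $\vec t$, and let $V$ be the set of variables of $\vec t$. For $S\subseteq J\setminus V$, let $Y_S$ be the infimum of $A_j(s,\vec t)$ over the terms $s$ with variables in $V\cup S$.

For finite nonempty $S$, the law of $Y_S$ depends only on $|S|$, by (5). Taking decreasing limits, $Y_S$ has the same law for all infinite $S$. Let $W=\{w_{j,\vec t,n}:n\in\mathbb N\}$. Since $Y_{J\setminus V}\le Y_W$, these two variables are equal almost surely.

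List $V$ in order of first occurrence in $\vec t$, followed by $W$ in order of $n$. Use this list to enumerate the terms over $V\cup W$ according to one fixed enumeration scheme. Define $g_j(\vec t)$ to be the first term $s$ with
$$A_j(s,\vec t)\le\inf_xA_j(x,\vec t)+\delta_j.$$
On the null set where there is none, use $w_{j,\vec t,1}$.

The operations $g_j$ are measurable. They respect (5) for $\pi\in\Pi_0$, because $\pi$ carries the list for $\vec t$ to the list for $\vec t\pi$. By Lemma 5.9, the resulting expansion is almost surely Fubini. ∎

*Proof of Theorem 5.2.* Choose $h$ satisfying (4) and the conclusions of Lemmas 5.8 and 5.10. For each constraint $(-B)^{\rm sk}-1/n$, the rule THY gives $h((-B)^{\rm sk})\le1/n$. Hence
$$(-B)^{\mathcal M_h}\le\big((-B)^{\rm sk}\big)^{\mathcal M_h}\le1/n$$
for every $n$. The reduct of $\mathcal M_h$ to the original signature is therefore a model of $\mathbb T$. In it,
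$$F^{\mathcal M_h}\le(F^{\rm sk})^{\mathcal M_h}\le h(F^{\rm sk})=|F|_{\mathbb T}.$$
Soundness gives the reverse inequality. ∎

### 5.5 Cut-elimination and its consequences

**Corollary 5.2.1 (Cut-admissibility).** *Adding CUT, or any rules that never increase values in Fubini structures, leaves provability unchanged.*

*Proof.* The enlarged calculus still satisfies Proposition 5.1, and $\int$QLL already reaches that bound. ∎

Thus a proof with cuts can be replaced by a cut-free one with arbitrarily small loss of validity. Likewise, $p$QLL is sound for the reals [10]. For rational or infinite $p$, every sequent without $\bot$ or $\top$ is therefore at least as provable here as it is there.

A **context** is a list $\Theta=(x_1{:}\sigma_1,\dots,x_k{:}\sigma_k)$ with rational softnesses $\sigma_i\ge0$. If it covers the free variables of $A$ and $B$, put
$$|\Theta;A\vdash B|=\big|\mathsf M^{-1/\sigma_1}_{x_1}\cdots \mathsf M^{-1/\sigma_k}_{x_k}(B-A)\big|_{\mathbb T}.$$
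Contexts on the same list of variables are added entrywise. The laws sought in [9, 10] now hold for cut-free provability.

**Corollary 5.2.2 (Graded adjunctions).** *Entailment is reflexive and transitive in the graded sense:*
$$0\le|\Theta;A\vdash A|,\qquad|\Theta;A\vdash B|+|\Theta';B\vdash C|\le|\Theta+\Theta';A\vdash C|.$$
*If $x$ is not free in $C$, then*
$$|\Theta;\mathsf M^{1/\sigma}_xA\vdash C|=|\Theta,x{:}\sigma;A\vdash C|,\qquad|\Theta;C\vdash \mathsf M^{-1/\sigma}_xA|=|\Theta,x{:}\sigma;C\vdash A|.$$

*Proof.* By Theorem 5.2, it suffices to check these in models. Transitivity is Hölder's inequality, applied one variable at a time. The adjunctions follow from E3 and $-\mathsf M^\beta A=\mathsf M^{-\beta}(-A)$. ∎

### 5.6 Probability spaces and the limits of completeness

A **probability structure** is a probability space with measurable operations and predicates, the latter within their bounds. Soft formulae are evaluated in it by Lebesgue integration. Write $|F|$ for provability in the empty theory.

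**Theorem 5.11.** *Let $F$ be a soft sentence.*

1. *$|F|$ is the infimum of $F$ over all probability structures, and also over finite ones.*
2. *$|F|$ can be computed to any prescribed precision.*
3. *With numerators and denominators written in unary, distinguishing $|F|\ge1$ from $|F|\le0$ is coNEXP-complete.*

Parts (1) and (2), and the upper bound in (3), follow from Theorem 5.2 by sampling (Appendix A). The lower bound and the next theorem use one encoding (Appendix B).

**Theorem 5.12.** *Suppose each predicate need only be bounded by a constant depending on the structure. Then no recursively enumerable calculus has provability equal to the infimum over probability structures for all soft sentences.*

## 6 $\int$QLL in neuro-symbolic learning and verification

Let $(D,d)$ be a compact metric space with a Borel probability measure $\mu$. Let $\mathcal D$ be the structure with constants for a countable dense subset and finitely many Lipschitz predicates, including $d$. Its mean is any positive extension of integration to all bounded functions, which exists by Hahn–Banach.

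For example, a predicate $R_i(\hat x,x)$ can be the $i$th logit of a network at the projection of $x$ onto the perturbation box around $\hat x$. The logical term of the adversarial objective in [10] then has the form
$$F=\mathsf M^0_{\hat x}\,\mathsf M^{-\infty}_x\,\varphi(\hat x,x).$$
On the natural logarithmic scale, its loss is $\mathcal L(F)=-F^{\mathcal D}\ln2$.

**Definition 6.1.** The theory $\mathbb T_{\mathcal D}$ consists of the universal closures of the following inequalities, with rational coefficients, whenever they are true in $\mathcal D$:

1. the pseudometric laws for $d$, and Lipschitz bounds $R(\vec x)-R(\vec y)\le L\sum_id(x_i,y_i)$;
2. upper and lower bounds on $R(\vec c)$, for constants $\vec c$;
3. covering bounds $d(x,c_1)\wedge\dots\wedge d(x,c_n)\le q$;
4. upper and lower bounds on $\mathsf M^0_xg$, for quantifier-free $g$ built from atoms $d(x,c)$.

The network enters only through its values at the constants and its Lipschitz bounds. The specification is not mentioned.

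**Theorem 6.2 (First-order adequacy).** *For every sentence $F$, with any alternation of soft and hard quantifiers,*
$$|F|_{\mathbb T_{\mathcal D}}=F^{\mathcal D},\qquad\text{that is,}\qquad e^{-\mathcal L(F)}=2^{|F|_{\mathbb T_{\mathcal D}}}.$$

*Proof.* We first show that $\mathcal D$ is selective. Call a function on $D^k$ a *step function* if it is constant on the products of cells of some finite Borel partition of $D$.

Formulae define uniformly continuous functions. Their approximate minimisers can therefore be chosen to be step functions. In the resulting expansion, every formula defines a uniform limit of step functions. This follows by induction, since connectives, integration, suprema and infima preserve that class. Fubini holds for such limits. Thus $\mathcal D$ is a model of $\mathbb T_{\mathcal D}$.

Let $\mathcal N$ be any model. For $a\in\mathcal N$, the covering bounds give constants $c_n$ with $d^{\mathcal N}(a,c_n)\to0$. By axioms (1) and (2), these converge in $D$ to a point $e(a)$, and
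$$R^{\mathcal N}(\vec a)=R^{\mathcal D}(e(\vec a))$$
for every predicate $R$. The map $e$ fixes the constants, so its image is dense.

The functions $g$ in axiom (4) are dense in $C(D)$, by lattice Stone–Weierstrass. Hence $\mathbb E^{\mathcal N}(f\circ e)=\int f\,d\mu$ for every continuous $f$. Induction on formulae now gives $A^{\mathcal N}(\vec a)=A^{\mathcal D}(e(\vec a))$. All models thus give $F$ the value $F^{\mathcal D}$, and Theorem 5.2 applies. ∎

In particular, every strict upper bound on the true loss has a finite cut-free proof. The supremum over perturbations is accounted for inside the logic.

## 7 Conclusions and future work

First-order quantitative logic over bounded predicates has a complete calculus without cut, and its soft quantifiers have the expected universal property.

The results have three limits. For hard quantifiers or nonempty theories, completeness is relative to the models of Definition 3.2. Cut-admissibility is proved semantically, and it gives no bound on proof size. Finally, the calculus uses deep inference. It remains open whether the graded sequents of Corollary 5.2.2 support a complete calculus whose rules act only on outermost connectives.

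## A Sampling

Let $\mathcal M$ be a Fubini structure or a probability structure. Draw $z_1,\dots,z_N$ independently, and let $\mathcal M_z$ be $\mathcal M$ with its mean replaced by the empirical mean.

In the Fubini case, expectation over the sample means the iterated mean. Its order is immaterial for linear combinations of functions $2^A$. By Stone–Weierstrass, it is then immaterial for all continuous functions of finitely many formulae. These are the only functions used below.

Let $\|A\|$ be the sum of the absolute values of the numerals and the bounds of the literals in $A$.

**Lemma A.1.** *For each soft formula $A$ there is a computable $C_A$ such that, for every assignment of its free variables to sample points,*
$$\mathbb E\,|A^{\mathcal M_z}-A^{\mathcal M}|\le C_A/\sqrt N.$$
*With unary parameters, $C_A$ is at most exponential in a polynomial of the length of $A$.*

*Proof.* Take $C_A=0$ for literals and numerals. For connectives, add the two constants.

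Consider $\mathsf M^\beta_xA$ with $k$ free variables. Condition on the at most $k$ sample points assigned to them. The remaining terms $\phi_\beta(A^{\mathcal M}(z_j))$ are uncorrelated and have the correct mean. The average of all $N$ terms therefore has expected error at most $(k+1)/\sqrt N$ times the length of their range.

On $[-\|A\|,\|A\|]$, the largest and smallest derivatives of $\phi_\beta$ have ratio at most $4^{|\beta|\|A\|}$. Adding the inductive error, we may take
$$C_{\mathsf M^\beta_xA}=4^{|\beta|\|A\|}\big(C_A+2\|A\|(k+1)\big).\qquad∎$$

Evaluating $F$ in $\mathcal M_z$ reaches only finitely many elements. Discarding the others, and redefining operations arbitrarily where they leave this set, gives a finite structure with the same value. Finite structures are both models and probability structures. Lemma A.1 and Theorem 5.2 now prove Theorem 5.11(1).

There is no equality symbol, so a sampled structure can be described by the values of the atoms of $F$ at $N$ named points. The minimum of $F$ over these values is within $C_F/\sqrt N$ of $|F|$. Since $F$ is Lipschitz in the atoms, a finite grid search approximates this minimum. This proves (2).

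For constant precision, $N$ and the number of atoms are exponential in a polynomial of the input length. A structure with value below $1/2$ can thus be guessed and checked in exponential time whenever $|F|\le0$. This proves the upper bound in (3).

## B Lower bounds

Let $\psi=\forall x_1\dots x_k\,\exists y_1\dots y_l\,\varphi$ be a classical relational sentence without equality. Assume $k,l\ge1$ and that $\varphi$ is quantifier-free and in negation normal form. Form $\varphi^\sharp$ by reading $\neg R$ as $-R$ and the connectives as $\wedge,\vee$.

Let $s$ be a numeral or a new nullary predicate, and put $K=4k+2$. With quantifiers over tuples read as iterated quantifiers, define
$$W(\vec x)=s+\mathsf M^1_{\vec y}\big(0\wedge(\varphi^\sharp-2s)\big),$$
$$G=s\wedge\bigwedge_{\rho:[k]\to[k]}\Big(\mathsf M^{-K}_{\vec x}\,W(x_{\rho(1)},\dots,x_{\rho(k)})-\tfrac s2\Big).$$

**Lemma B.1.** *There is a computable integer $c=O_k(1+\log l)$ with the following properties.*

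1. *If $\psi$ has a model with $n$ elements and $s>0$, then $G\ge s/2-l\log n$ in a finite structure whose relation symbols take values $\pm2s$.*
2. *If $G\ge c$ in some probability structure, then $\psi$ has a finite model.*

*Proof.* For (1), use the uniform measure, and assign $2s$ to true atoms and $-2s$ to false ones. Each $\vec x$ has a witness of measure $n^{-l}$, so $W\ge s-l\log n$.

For (2), take $c\geq1$, and declare an atom true when its value is positive. If $\varphi$ is false, then $\varphi^\sharp\le0$. Hence $W(\vec x)\ge1$ implies that the witnesses for $\vec x$ have measure at least $2^{-s}$.

From $G\ge c$ we get $s\ge c$. Markov's inequality also shows that, for every repetition pattern $\rho$, the probability of $W<1$ is at most $2^{-Ks/2}$.

Sample $m=\lceil4^s\rceil$ points. A $k$-tuple of them with $W\geq1$ has $\lfloor(m-k)/l\rfloor$ independent trials for a witness among the other points. The probability that some $k$-tuple has no witness in the sample is therefore at most
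$$m^k2^{-Ks/2}+m^k(1-2^{-s})^{\lfloor(m-k)/l\rfloor}.$$
The first term is at most $2^{k-s}$. The sum is below $1$ once $s$ exceeds $2\log l$ by a computable constant depending on $k$. Some sample thus gives a finite model of $\psi$. ∎

*Proof of Theorem 5.12.* Take $s$ to be a nullary predicate, and put $F=c-G$. If $\psi$ has a finite model, letting $s\to\infty$ shows that $F$ has infimum $-\infty$. Otherwise its infimum is at least $0$.

In a complete calculus, $F$ would have a proof of validity above $-1$ exactly when $\psi$ has no finite model. The set of such $\psi$ is not recursively enumerable, by Trakhtenbrot's theorem and reduction to $\forall^*\exists^*$ form [6]. ∎

*Proof of the lower bound in Theorem 5.11(3).* Satisfiability of two-variable logic without equality is NEXP-hard, and its satisfiable sentences have models of size $n\le2^{\mathrm{poly}}$ [14]. Scott normal form reduces such sentences in polynomial time to the form $\psi$ with $k=2$, preserving this size bound.

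Take for $s$ an integer of polynomial magnitude with $s/2\ge c+1+l\log n$. Give every predicate the bound $2s$, and put $F=c+1-G$. By Lemma B.1 and Theorem 5.11(1), $|F|\le0$ if $\psi$ is satisfiable, and $|F|\ge1$ otherwise. ∎
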